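\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,mdframed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defeq}{\coloneqq}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Coloring with forbidden almost bipartite subgraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson, Bernshteyn, and Dhawan proved that a $K_{1,s,t}$-free DP-cover of maximum degree $d$ admits a proper coloring once its lists have size $(4+\epsilon)d/\log d$, even when $s$ and $t$ grow with $d$. We give a short proof of this theorem. It is a nibble that maintains a single inequality at each vertex, and each round is analyzed by one first-moment estimate and one martingale. The proof needs only that the colors in each list have \emph{average} degree at most $d$, which answers a question of the same authors.
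\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bounds for the Alon--Krivelevich--Sudakov conjecture}

Graphs are finite and simple, and logarithms are natural. A graph is \emph{$F$-free} if it contains no copy of $F$, induced or not. The subject of this paper grew out of the following conjecture.

\begin{conj}[Alon--Krivelevich--Sudakov \cite{AKS}]\label{conj:AKS}
For each graph $F$, the $F$-free graphs of maximum degree $\Delta$ have chromatic number $O_F(\Delta/\log\Delta)$.
\end{conj}

The case of a triangle is Johansson's theorem (see \cite[\S13]{MR}), in which Molloy \cite{Mol} later obtained the leading constant $1$. Alon, Krivelevich, and Sudakov settled the case when $F$ is \emph{almost bipartite}, that is, contained in some $K_{1,t,t}$. Their constant depends on $t$. Anderson, Bernshteyn, and Dhawan \cite{ABD} showed that the constant $4+o(1)$ works for every $t$.

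Much has happened since. Dhawan, Janzer, and Methuku \cite{DJM} proved the conjecture for $3$-colorable $F$, and a preprint of OpenAI \cite{OAI} treats all $F$. Deng, Tang, and Yang \cite{DTY} obtained the constant $1+o(1)$ for $3$-colorable $F$; they attribute the almost bipartite case of that bound to Davies and Tan. These bounds are in terms of the maximum degree of the graph being colored. The main theorem of \cite{ABD} assumes much less, since it only limits the number of conflicts of each individual color.

\subsection{DP-coloring}

That theorem is set in the following generalization of list-coloring, due to Dvo\v{r}\'ak and Postle \cite{DP}.

\begin{defn}
A \emph{DP-cover} $\cH=(L,H)$ of a graph $G$ consists of a graph $H$, whose vertices are called \emph{colors}, and a partition of $V(H)$ into independent sets $L(v)$, $v\in V(G)$, called \emph{lists}. The edges between two lists $L(u)$ and $L(v)$ must form a matching, and may be present only if $uv\in E(G)$. A \emph{proper $\cH$-coloring} selects one color from each list so that no two selected colors are adjacent. A \emph{proper partial $\cH$-coloring} does the same for some of the lists. A \emph{subcover} is obtained by deleting some colors, and some vertices of $G$ together with their lists.
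\end{defn}

\begin{theo}[{Anderson--Bernshteyn--Dhawan \cite[Theorem 1.12]{ABD}}]\label{theo:ABD}
For some absolute constant $\alpha>0$, the following is true whenever $0<\epsilon\leq 1$ and $d$ is large in terms of $\epsilon$. Let $s\leq d^{\alpha\epsilon}$ and $t\leq \alpha\epsilon\log d/\log\log d$ be positive integers, and let $\cH=(L,H)$ be a DP-cover of $G$. If $H$ is $K_{1,s,t}$-free, $\Delta(H)\leq d$, and all lists have size at least $(4+\epsilon)d/\log d$, then $G$ has a proper $\cH$-coloring.
\end{theo}

The statement in \cite{ABD} puts no upper bound on $\epsilon$, although the proof there takes $\epsilon<1/100$. Some bound is necessary: for $\epsilon\geq1/\alpha$ one may take $s=d$ and $t=1$, and then $K_{d+1}$ with identical lists is a counterexample.

The only other proof of a result of this kind that we know is the nibble of Anderson, Dhawan, and Kuchukova \cite{ADK}, which allows some copies of $K_{1,s,t}$ but requires $st=O(\epsilon\log d/\log\log d)$. We give a short proof of the following stronger form of Theorem~\ref{theo:ABD}, valid for all $\epsilon>0$.

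\begin{theo}\label{theo:main}
Fix $\epsilon>0$, set $\theta\defeq\epsilon/(4+\epsilon)$, and let $d$ be large in terms of $\epsilon$. Let $s$ and $t$ be positive integers with
\[
 s\leq d^{\theta/4}\qquad\text{and}\qquad t\leq\frac{\theta\log d}{4\log\log d}.
\]
Then $G$ has a proper $\cH$-coloring for every DP-cover $\cH=(L,H)$ of $G$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $H$ is $K_{1,s,t}$-free,
 \item\label{item:avg} $\sum_{c\in L(v)}\deg_H(c)\leq d\,|L(v)|$ for all $v\in V(G)$, and
 \item $|L(v)|\geq(4+\epsilon)d/\log d$ for all $v\in V(G)$.
\end{enumerate}
\end{theo}

For $\epsilon\leq1$ we have $\theta/4\geq\epsilon/20$, so Theorem~\ref{theo:ABD} follows with $\alpha=1/20$. Any other bounded range of $\epsilon$ is covered in the same way. Whether the bound on $\Delta(H)$ can be weakened to \ref{item:avg} at no cost in the constant was asked at the end of \cite[\S1.2]{ABD}. We do not improve the constant $4$; Cambie and Kang \cite{CK} conjectured that $1$ suffices for triangle-free covers of maximum degree $d$.

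As noted in \cite{ABD}, the bound $\chi(G)\leq(4+o(1))\Delta/\log\Delta$ for $K_{1,t,t}$-free $G$ is a special case, and it holds for DP-coloring too. Indeed, any two vertices of a copy of $K_{1,t,t}$ in $H$ are within distance $2$. They therefore lie in different lists, and the copy projects to a copy in $G$.

\subsection{Proof strategy}

Like \cite{ABD}, we color a few vertices at a time by a wasteful random procedure with equalizing coin flips \cite{Kim,MR}. We also follow Jamall \cite{Jam}, Pettie and Su \cite{PS}, and Alon and Assadi \cite{AA} in averaging degrees over a list and discarding colors of large degree. The proof is short because of two choices.

First, we keep track of only one quantity, the size of a list discounted by its conflicts:
\[
 \Phi(v)=\sum_{c\in L(v)}\Bigl(1-\frac{\deg_H(c)}{D}\Bigr).
\]
Up to an affine change, this is the auxiliary parameter $\delta(v)$ of \cite[\S4]{ABD}, which comes from \cite{PS}. (A score of similar shape, entropy minus conflicts, appears in \cite{Dense}.) In \cite{ABD} it is controlled through separate estimates for list sizes and average degrees, and the induction carries four conditions and a growing error parameter. Here the whole induction hypothesis is $\Phi(v)\geq m$, and we estimate the new value of $\Phi(v)$ directly. Its expectation is needed only to first order, so neither Harris's inequality nor a division into good and bad colors is required.

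Second, when two adjacent colors are tried in the same round, we reject only the later one in a fixed order. Such priority rules are common in distributed coloring (see, e.g., \cite{BEPS}). Their benefit for us appears when the random choices are revealed in that same order. A newly revealed color can then spoil only colors that are still hidden, and each of those is unlikely to be tried at all. Hence the Doob martingale of $\Phi(v)$ has small increments on \emph{every} outcome. This replaces the concentration argument of \cite[\S6]{ABD}, which uses Talagrand's inequality with exceptional outcomes twice, together with a random partition of the edges.

\subsubsection*{A road map}
After listing three standard tools in \S\ref{sec:prelim}, we state the lemma describing one round and give the procedure in \S\ref{sec:procedure}. In \S\ref{sec:round} the lemma is reduced to two estimates, which are proved in \S\ref{sec:exp} and \S\ref{sec:conc}. The rounds are assembled in \S\ref{sec:iteration}.

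\section{Preliminaries}\label{sec:prelim}

We quote two classical results.

\begin{theo}[{Lov\'asz Local Lemma; see \cite[\S4]{MR}}]\label{theo:LLL}
Consider finitely many events, each of probability at most $p<1$ and each mutually independent of all but at most $h$ of the others. If $4ph\leq1$, then with positive probability none of them occurs.
\end{theo}

\begin{theo}[K\H{o}v\'ari--S\'os--Tur\'an \cite{KST}]\label{theo:KST}
A $K_{s,t}$-free graph on $n\geq1$ vertices has average degree at most $s^{1/t}n^{1-1/t}+t$.
\end{theo}

The third tool is a standard martingale inequality in the style of Freedman \cite{Fre} and Alon, Kim, and Spencer \cite{AKiS}. We include its proof.

\begin{lemma}\label{lemma:mart}
Let $A$ be a random subset of a finite ordered set, containing each element $x$ independently with probability $w(x)$, and let $X=X(A)$ be real-valued. Suppose that for every $x$, whichever elements preceding $x$ lie in $A$,
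\begin{equation}\label{eq:influence}
 \E\Bigl[\,\bigl|X(A\cup\{x\})-X(A\setminus\{x\})\bigr|\ \Big|\ A\cap\{y:y<x\}\Bigr]\leq b_x .
\end{equation}
Let $b,B>0$ satisfy $\max_x b_x\leq b$ and $\sum_x w(x)b_x\leq B$. Then for $0<\xi\leq2B$,
\[
 \P\bigl[X\leq\E[X]-\xi\bigr]\leq\exp\bigl(-\xi^2/(4bB)\bigr).
\]
\end{lemma}

\begin{proof}
Reveal the elements in order. The increment of the Doob martingale of $X$ at $x$ is $Y_x=(\one[x\in A]-w(x))Z_x$, where $Z_x$ is determined by the past and $|Z_x|\leq b_x$. Thus $|Y_x|\leq b$, and given the past, $Y_x$ has mean $0$ and variance at most $b\,w(x)b_x$. Set $\lambda\defeq\xi/(2bB)\leq1/b$. Since $e^z\leq1+z+z^2$ for $|z|\leq1$, the conditional expectation of $e^{-\lambda Y_x}$ is at most $\exp(\lambda^2b\,w(x)b_x)$. Hence $\E[e^{\lambda(\E[X]-X)}]\leq e^{\lambda^2bB}$, and Markov's inequality bounds the probability by $\exp(\lambda^2bB-\lambda\xi)$, as required.
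\end{proof}

\section{The Coloring Procedure}\label{sec:procedure}

\begin{defn}
Let $m,r>0$ and put $D\defeq rm$. A DP-cover $(L,H)$ of $G$ is \emph{$(m,r)$-ample} if
\[
 \Phi(v)\defeq\sum_{c\in L(v)}\Bigl(1-\frac{\deg_H(c)}{D}\Bigr)\geq m\qquad\text{for all }v\in V(G).
\]
\end{defn}

\begin{lemma}\label{lemma:prune}
Deleting all colors of degree greater than $D=rm$ from an $(m,r)$-ample cover leaves an $(m,r)$-ample cover with maximum degree at most $D$ and all lists of size at least $m$.
\end{lemma}

\begin{proof}
The terms removed from $\Phi(v)$ are negative, the others do not decrease, and each term is at most $1$.
\end{proof}

Once $r$ is small, the well-known argument of Reed \cite{Reed} completes the coloring.

\begin{prop}\label{prop:finish}
If $\cH$ is an $(m,r)$-ample cover of $G$ with $r\leq1/8$, then $G$ has a proper $\cH$-coloring.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:prune}, we may assume that $\Delta(H)\leq m/8$, and then that all lists have size exactly $k\defeq\lceil m\rceil$. Select a uniformly random color from each list, independently. For an edge of $H$, the event that both its ends are selected has probability $k^{-2}$, and it is mutually independent of all but at most $2k\Delta(H)\leq k^2/4$ other such events. Apply Theorem~\ref{theo:LLL}.
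\end{proof}

It remains to make $r$ small. For the rest of the paper, $d$ is large and
\[
 \Lambda\defeq\log d,\qquad \kappa\defeq\Lambda^{-2},\qquad \delta\defeq\Lambda^{-1/2},\qquad \gamma\defeq1-\kappa-\kappa^2 .
\]
The next lemma says that one round lowers both $r$ and $\log m$ by about $\kappa$.

\begin{lemma}\label{lemma:round}
Let $d$ exceed a suitable absolute constant, let $s,t$ be positive integers, and suppose that
\[
 m\geq s\Lambda^{2t+8}\qquad\text{and}\qquad 1/8\leq r\leq\Lambda .
\]
Let $\cH=(L,H)$ be an $(m,r)$-ample cover of $G$ in which $H$ is $K_{1,s,t}$-free and all lists have size at most $d$. Set
\[
 m'\defeq\gamma m\qquad\text{and}\qquad r'\defeq r-(1-\delta)\kappa .
\]
Then there are a proper partial $\cH$-coloring $\phi$ and an $(m',r')$-ample subcover $\cH'$ on the uncolored vertices such that no color of $\cH'$ is adjacent to a color used by $\phi$.
\end{lemma}

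Fix data as in the lemma, and write
\[
 D\defeq rm,\qquad D'\defeq r'm',\qquad \tau\defeq\kappa/r .
\]
By Lemma~\ref{lemma:prune}, we may assume that $\Delta(H)\leq D$ and $m\leq|L(v)|\leq d$ for all $v$. For a function $w$ and a set $S$, we write $w(S)\defeq\sum_{x\in S}w(x)$.

\medskip
\begin{mdframed}
\textit{The Coloring Procedure}
\begin{enumerate}[label=(S\arabic*)]
 \item Attach a new pendant vertex $c^*$ to each color $c$. Call the resulting graph $H^+$, write $N(\cdot)$ for its neighborhoods, and fix a linear order on $V(H^+)$. For $c\in L(v)$, set
 \[
  w(c)\defeq\tau/|L(v)|\qquad\text{and}\qquad w(c^*)\defeq\kappa-w(N_H(c)).
 \]
 \item Form a set $A\subseteq V(H^+)$ by including each $x$ independently with probability $w(x)$.
 \item A color \emph{wins} if it is in $A$ and none of its \emph{earlier} neighbors is in $A$. A color is \emph{kept} if none of its neighbors is in $A$.
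 \item If $L(v)$ has a winning color, let $\phi(v)$ be the first one. Otherwise $v$ is \emph{uncolored}. The subcover $\cH'$ consists of the uncolored vertices and their kept colors.
\end{enumerate}
\end{mdframed}
\medskip

The pendant vertices play the role of equalizing coin flips. Their probabilities are nonnegative because $w(N_H(c))\leq D\tau/m=\kappa$. For every color $c$ and every $v\in V(G)$,
\begin{equation}\label{eq:w}
 w(c)\leq\tau/m,\qquad w(N(c))=\kappa,\qquad w(L(v))=\tau .
\end{equation}
Two adjacent colors cannot both win, so $\phi$ is proper. A kept color has no neighbor in $A$, and hence none in the image of $\phi$. So we only have to show that $\cH'$ is $(m',r')$-ample with positive probability.

\section{Proof of Lemma \ref{lemma:round}}\label{sec:round}

For $v\in V(G)$, let $E_v$ be the set of edges of $H$ with an end in $L(v)$. We always write such an edge as $e=cc'$, where $c\in L(v)$ and $c'\in L(u)$. Say that $e$ \emph{survives} if $c$ and $c'$ are kept and $u$ is uncolored. Define
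\[
 X_v\defeq\sum_{c\in L(v)}\one[c\text{ is kept}]-\frac1{D'}\sum_{e\in E_v}\one[e\text{ survives}].
\]
If $v$ is uncolored, then $X_v$ is exactly the value of $\Phi(v)$ for the cover $\cH'$ and the parameter $D'$. It therefore suffices to find an outcome in which $X_v\geq m'$ for all $v$. We prove the following two estimates in \S\ref{sec:exp} and \S\ref{sec:conc}.

\begin{lemma}\label{lemma:exp}
$\E[X_v]\geq m'+\kappa^2|L(v)|$.
\end{lemma}

\begin{lemma}\label{lemma:conc}
$\P\bigl[X_v\leq\E[X_v]-\kappa^2|L(v)|\bigr]\leq\exp(-\Lambda^2/480)$.
\end{lemma}

Together they give $\P[X_v<m']\leq d^{-14}$ for large $d$. After deleting the edges of $G$ whose matchings are empty, we have $\Delta(G)\leq dD\leq d^2\Lambda\leq d^3$. The variable $X_v$ depends only on the choices made for the colors, and their pendant vertices, in the lists within distance $2$ of $v$. Hence the event $\{X_v<m'\}$ is mutually independent of all such events except those at the at most $d^{13}$ vertices within distance $4$ of $v$. Theorem~\ref{theo:LLL} now yields the required outcome. \qed

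\section{Proof of Lemma \ref{lemma:exp}}\label{sec:exp}

Implicit constants in this section are absolute. From $1/8\leq r\leq\Lambda$ we get $\tau\leq8\kappa$ and $\kappa^2=\tau r\kappa\leq\tau/\Lambda$. Thus $\kappa^2$, $\kappa\tau$, and $\tau^2$ are all $O(\tau/\Lambda)$, and so is $\tau/m$.

Consider an edge $e=cc'\in E_v$ with $c'\in L(u)$, and let $S\defeq N(c)\cup N(c')\cup L(u)$. Since $L(u)\cap N(c)=\{c'\}$ and $L(u)\cap N(c')=\emptyset$, \eqref{eq:w} gives
\[
 w(S)=2\kappa+\tau-w(N(c)\cap N(c'))-w(c').
\]
If $e$ survives, then either $A$ misses $S$, or some color of $L(u)$ lies in $A$ and has a neighbor in $A$. The first event has probability at most $e^{-w(S)}\leq1-w(S)+w(S)^2$. The second has probability at most $\sum_{y\in L(u)}w(y)\,w(N(y))=\tau\kappa$. Therefore
\begin{equation}\label{eq:survive}
 \P[cc'\text{ survives}]\leq1-2\kappa-\tau+\frac{\tau}{m}\,|N_H(c)\cap N_H(c')|+O(\tau/\Lambda).
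\end{equation}

We now use the forbidden subgraph, for the only time. Fix $c\in L(v)$ of positive degree. The graph $H[N_H(c)]$ is $K_{s,t}$-free and has at most $D\leq m\Lambda$ vertices. By Theorem~\ref{theo:KST} and the bound $m\geq s\Lambda^{2t+8}$, the average of $|N_H(c)\cap N_H(c')|$ over $c'\in N_H(c)$ is at most
\[
 s^{1/t}(m\Lambda)^{1-1/t}+t\;\leq\; m\Lambda\,(s/m)^{1/t}+t\;\leq\;2m/\Lambda .
\]
Summing \eqref{eq:survive} over $c'$, we see that the expected number of surviving edges at $c$ is at most $(1-2\kappa-\tau+O(\tau/\Lambda))\deg_H(c)$. On the other hand,
\[
 \gamma D'/D=\gamma^2\bigl(1-(1-\delta)\tau\bigr)=1-2\kappa-\tau+\delta\tau+O(\tau/\Lambda).
\]
For large $d$, the term $\delta\tau=\tau/\sqrt\Lambda$ exceeds the sum of the two errors. So the expected number of surviving edges at $c$ is at most $(\gamma D'/D)\deg_H(c)$, which is also true if $\deg_H(c)=0$. Finally, by the union bound, $c$ is kept with probability at least $1-\kappa=\gamma+\kappa^2$. Hence
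\[
 \E[X_v]\geq\sum_{c\in L(v)}\Bigl(\gamma+\kappa^2-\gamma\,\frac{\deg_H(c)}{D}\Bigr)=\gamma\,\Phi(v)+\kappa^2|L(v)|\geq m'+\kappa^2|L(v)|. \tag*{\qed}
\]

\section{Proof of Lemma \ref{lemma:conc}}\label{sec:conc}

Write $n\defeq|L(v)|$, so that $n\geq m$ and $|E_v|\leq nD$. For large $d$ we have $D'\geq D/2$ and $D\geq m/8\geq1$. We apply Lemma~\ref{lemma:mart} with the order fixed in (S1).

Take $x\in V(H^+)$, condition on the choices preceding $x$, and compare the outcomes $A\cup\{x\}$ and $A\setminus\{x\}$. Whether a color $c$ is kept can change only if $x\in N(c)$. Whether $u$ is uncolored can change only if $x\in L(u)$, or if $x$ has a \emph{later} neighbor $y\in L(u)$ that lies in $A$. As a later $y$ has not been revealed, it lies in $A$ with conditional probability $w(y)$. Hence, for $e=cc'\in E_v$ with $c'\in L(u)$, the conditional probability that the survival of $e$ changes is at most
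\[
 \pi_e(x)\defeq\one[x\in N(c)]+\one[x\in N(c')]+\one[x\in L(u)]+w\bigl(N(x)\cap L(u)\bigr).
\]
So \eqref{eq:influence} holds for $X_v$ with
\[
 b_x\defeq|N(x)\cap L(v)|+\frac1{D'}\sum_{e\in E_v}\pi_e(x).
\]

\smallskip\noindent\emph{The weighted sum of the $b_x$.} By \eqref{eq:w}, each edge $e$ satisfies $\sum_xw(x)\pi_e(x)=2\kappa+\tau+\tau\kappa\leq1$. Therefore
\[
 \sum_xw(x)b_x\leq n\kappa+nD/D'\leq3n .
\]

\smallskip\noindent\emph{The largest $b_x$.} Fix $x$, and recall that no vertex of $H^+$ has two neighbors in one list. We sum the four terms of $\pi_e(x)$ over $e\in E_v$.
\begin{itemize}
 \item The first gives at most $D$, as $x$ has at most one neighbor $c\in L(v)$, and $\deg_H(c)\leq D$.
 \item The second gives at most $D$, as $x$ is adjacent to at most $D$ colors $c'$, and each of them has at most one neighbor in $L(v)$.
 \item The third gives at most $n$, as the edges between $L(v)$ and another list form a matching.
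 \item The fourth gives at most $|E_v|\,\tau/m\leq n\kappa\leq n$.
\end{itemize}
Consequently,
\[
 b_x\leq1+\frac{2D+2n}{D'}\leq5+\frac{4n}{D}\leq\frac{40n}{m}.
\]

Lemma~\ref{lemma:mart} with $b=40n/m$, $B=3n$, and $\xi=\kappa^2n$ bounds the probability in question by $\exp(-\kappa^4m/480)$. Since $m\geq\Lambda^{10}$, we have $\kappa^4m\geq\Lambda^2$. \qed

\section{Proof of Theorem \ref{theo:main}}\label{sec:iteration}

In each list, retain only the $\lceil(4+\epsilon)d/\Lambda\rceil\leq d$ colors of smallest degree. This preserves \ref{item:avg}. With $D=2d$, condition \ref{item:avg} gives $\Phi(v)\geq|L(v)|/2$, so the cover is $(m_0,r_0)$-ample for
\[
 m_0\defeq\frac{(4+\epsilon)d}{2\Lambda}\qquad\text{and}\qquad r_0\defeq\frac{2d}{m_0}=(1-\theta)\Lambda .
\]
(This step is the sole source of the constant $4$.) Set $m_i\defeq\gamma^im_0$ and $r_i\defeq r_0-i(1-\delta)\kappa$, and let $k$ be the first index with $r_k\leq1/8$. Then $r_k>0$, so $k\kappa\leq r_0/(1-\delta)$. As $d\to\infty$ we have $\log\gamma=-(1+o(1))\kappa$ and $\delta=o(1)$. Thus, for all $i\leq k$ and large $d$,
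\[
 m_i\;\geq\; m_0\,e^{-(1+o(1))r_0}\;=\;d^{\theta-o(1)}\;\geq\; d^{\theta/4}\cdot d^{\theta/2}\cdot\Lambda^8\;\geq\; s\Lambda^{2t+8},
\]
where the last inequality is the hypothesis on $s$ and $t$. Also $1/8\leq r_i\leq\Lambda$ for $i<k$.

Subcovers remain $K_{1,s,t}$-free and have lists of size at most $d$, so we may apply Lemma~\ref{lemma:round} $k$ times in succession. This yields a proper partial coloring and an $(m_k,r_k)$-ample subcover on the remaining vertices, none of whose colors is adjacent to a color already used. Proposition~\ref{prop:finish} colors the remaining vertices from this subcover, and the result is a proper $\cH$-coloring of $G$. \qed

\end{document}
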